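\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[hmargin=2.6cm,vmargin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\A{\mathbb A}\def\E{\mathbb E}
\def\B#1{\mathbf{#1}}\def\F#1{\mathfrak{#1}}\def\C#1{\mathcal{#1}}
\def\ba{\bm\alpha}\def\bb{\bm\beta}\def\bg{\bm\gamma}\def\bt{\bm\theta}
\def\eps{\varepsilon}\def\D{\,\mathrm d}\def\fin{\mathrm f}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\title[Linear spaces of prescribed discriminant]{A two-term asymptotic formula for linear spaces of prescribed discriminant on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

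\begin{document}

\begin{abstract}
For a form $F$ of degree $d$ we count the integral $m$-tuples of height at most $P$ that span a linear space on $F=0$ and have Gram determinant $b$. We obtain an asymptotic formula for all $d,m\ge2$, including $d=2m$. Its main term is a sum of two Euler products, the second twisted by the Hasse invariant. The second product cannot be omitted, and this corrects a theorem of Brandes. In the range $b\ge P^{2(m-1+\eta)}$ we need $O_d(m^{d-1}/\eta)$ variables, which for $d\ge3$ is optimal in both $m$ and $\eta$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d,m\ge2$ and a form $F\in\Z[x_1,\dots,x_s]$ of degree $d$. For an $s\times m$ matrix $X$ with columns $\B x_1,\dots,\B x_m$ write
\[
F(X\B t)=\sum_{\B j\in J}\Phi_{\B j}(X)\,t_{j_1}\cdots t_{j_d},
\]
where $J$ is the set of the $r=\binom{m+d-1}{d}$ tuples $1\le j_1\le\dots\le j_d\le m$. The columns span a linear space on the hypersurface $F=0$ precisely when
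\begin{equation}\label{sys}
\Phi_{\B j}(X)=0\qquad(\B j\in J).
\end{equation}
Brandes \cite{FRF,FRF2} counted the integral solutions of \eqref{sys} with $|X|\le P$ when $s-\dim\sing F>2^d(d-1)r$. In \cite{Br} she turned to the number $N_m(P;b)$ of those solutions for which $D(X)=\det(X^tX)$ equals $b$. Theorem~1.1 of that paper (we refer throughout to the arXiv version) asserts for smooth $F$ that
\begin{equation}\label{old}
N_m(P;b)=P^{ms-rd-2m}\chi_\infty(b,P)\prod_p\chi_p(b)+O(P^{ms-rd-2m-\delta}).
\end{equation}
The hypothesis is $s>2^{d-1}rd+2^{2m-1}(2+rd)(2m-1)$ when $d<2m$, and it includes $s>2^{d-1}(d-1)(3r+6m+2)+2^{2m}m$ when $d>2m$. The case $d=2m$ is left open. We know of no later work on $N_m(P;b)$.

It turns out that \eqref{old} is false in general. Its proof rests on \cite[Lemma~2.3]{Br}, according to which the multilinear equations obtained by differencing $D$ define a set of codimension at least $s$. But these equations hold for all tuples of pairwise orthogonal vectors, so the codimension is at most $\binom{2m-1}2$. Our purpose is to find the correct formula, to prove it for all $d$ and $m$, and to determine how many variables it requires.

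For $b\ge1$ the local densities are
\begin{align*}
\chi_\infty(b,P)&=\lim_{\tau\to0}(2\tau)^{-r-1}\vol\{|X|\le1:|\Phi_{\B j}(X)|\le\tau\ (\B j\in J),\ |D(X)-bP^{-2m}|\le\tau\},\\
\chi_p(b)&=\lim_{i\to\infty}p^{-i(ms-r-1)}\#\{X\bmod p^i:\Phi_{\B j}(X)\equiv0\ (\B j\in J),\ D(X)\equiv b\}.
\end{align*}
If a symmetric matrix $G$ is equivalent over $\Q_p$ to $\mathrm{diag}(a_1,\dots,a_m)$, let $c_p(G)=\prod_{i<j}(a_i,a_j)_p$ be its Hasse invariant. Define $\chi_p^*(b)$ like $\chi_p(b)$, but count each $X$ with the sign $c_p(X^tX)$.

For $d\ge3$ put $\sigma=s-\dim\sing F$, with the affine singular locus. For $d=2$ let $s-\sigma$ be the largest multiplicity of an eigenvalue of the matrix of $F$. Finally, set
\[
L=\binom{m+d-2}{d-1},\qquad \Lambda=\min\{r,2L\},\qquad 2\kappa=s-m-1-\frac{rd}m,
\]
\[
s_0=2^d\big((d-1)\Lambda+dm(m+1)\big)\quad(d\ge3),\qquad s_0=12\Lambda\quad(d=2).
\]

\begin{thm}\label{main}
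Let $d,m\ge2$ and $0<\eta\le1$, and suppose that $\eta\sigma>s_0$. Then there is a $\delta>0$ such that, uniformly in $b\ge1$,
\begin{align*}
N_m(P;b)&=P^{ms-rd-2m}\chi_\infty(b,P)\Big(\prod_p\chi_p(b)+\prod_p\chi_p^*(b)\Big)\\
&\qquad+O\Big(P^{m(m-1)-\delta}\big(b+P^{2(m-1+\eta)}\big)^\kappa\Big).
\end{align*}
All the limits exist. Both products, taken over the primes in increasing order, converge and are $O(b^\eps)$. For $b=0$ the formula holds with no main term.
\end{thm}

Only $b\ll P^{2m}$ is of interest, and then $\eta=1$ gives the error term of \eqref{old}. For smooth $F$ of degree $d\ge3$ our condition $s>s_0$ is weaker than that of \cite{Br} whenever $d\ne2m$. For fixed $d$ it has order $m^{d-1}$ in place of $4^mm^{d+1}$. The eigenvalue condition for $d=2$ excludes forms such as $x_1^2+\dots+x_{s-m}^2-x_{s-m+1}^2-\dots-x_s^2$, for which $D$ is always $2^m$ times a square.

We shall see that
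\begin{equation}\label{size}
P^{ms-rd-2m}\chi_\infty(b,P)\ll P^{m(m-1)}b^\kappa,
\end{equation}
and that this is the true order when $b/P^{2m}$ is small, unless $\chi_\infty$ vanishes identically. The error term of \eqref{old} therefore leaves an asymptotic formula only for $b$ very close to $P^{2m}$. Theorem~\ref{main} saves a power of $P$ over \eqref{size} for all $b\ge P^{2(m-1+\eta)}$.

The second product is negligible for squarefree $b$, but not for squares.

\begin{thm}\label{second}
\begin{enumerate}[(i)]
\item Suppose that $\sigma>s_0$, and put $b_1=\prod_{p\|b}p$. Then $\prod_p\chi_p^*(b)\ll b^\eps b_1^{-\delta}$ for some $\delta>0$. In particular, \eqref{old} holds for squarefree $b$.
\item Let $m\ge3$ be odd, $d\ge2$ and $\eps>0$. Take $n$ large and
\[
F=\sum_{i=1}^n\big(x_{4i-3}^d-x_{4i-2}^d+2x_{4i-1}^d-2x_{4i}^d\big).
\]
Let $b$ be the square of a sufficiently large prime and $P=\lceil2b^{1/(2m)}\rceil$. Then the main term of \eqref{old} is $\gg P^{ms-rd-2m}$, and the ratio of $N_m(P;b)$ to it lies within $\eps$ of $1+2^{1-m}\mathrm{Re}\,(1+\sqrt{-1})^m$.
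\end{enumerate}
\end{thm}

The last number is never $1$, and for $m=3$ it is $1/2$.

One might hope to remove the factor $\eta$ from the hypothesis of Theorem~\ref{main}, and so to cover all $b$. For $d\ge3$ this is impossible.

\begin{thm}\label{sharp}
Let $d\ge3$, let $s\ge2m$ be even, and take $F=\sum_{i\le s/2}(x_{2i-1}^d-x_{2i}^d)$. Suppose that $0\le\eta\le1$ and
\[
\eta s\le s_1:=(m-1)\Big(\binom{m+d-2}{d-2}-2\Big).
\]
Then for some $\delta>0$ and all large $P$ there is an integer $b\asymp P^{2(m-1+\eta)}$ with $N_m(P;b)\gg P^{m(m-1)+\delta}b^\kappa$.
\end{thm}

Since $s_0\asymp_ds_1\asymp_dm^{d-1}$, the condition $\eta\sigma>s_0$ is best possible for $d\ge3$, up to a factor depending on $d$ alone. The case $\eta=0$ shows that no number of variables reaches $b\asymp P^{2m-2}$. The order $m^{d-1}$ is also that in the theorem of Beheshti and Riedl \cite{BR} on the dimension of Fano schemes. Our dependence on $d$ remains exponential, as in Birch's theorem \cite{Bi}. We do not claim that the range of $b$ is optimal for $d=2$, and we do not study the positivity of the local factors in general.

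The proof does not apply the circle method to $D$. In \S\S2--4 we count the solutions of \eqref{sys} with a prescribed Gram matrix $X^tX$. Like Rydin Myerson \cite{RM}, we bound the measure of the set where an exponential sum is large by studying differences of its points. We order the equations along diagonals, as in Roth's tensor codes \cite{Ro}, and we use an analogue of Lovett's subadditivity of analytic rank \cite{Lo}. The quadratic equations are treated after the others, in the manner of Browning and Heath-Brown \cite{BHB}.

In \S\S5--6 we sum over the Gram matrices of determinant $b$. This is a problem of Linnik type (see \cite{Du,EO,Oh}). For $m\ge3$ we use a theorem of Einsiedler, Margulis, Mohammadi and Venkatesh \cite{EMMV}, and for $m=2$ a form of Duke's theorem. The role of the Hasse invariant in counting symmetric matrices is known from Borovoi and Rudnick \cite{BoR} and Ibukiyama and Saito \cite{IS}. Theorems \ref{second} and \ref{sharp} are proved in \S7.

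We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to the nearest integral point, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The positive constants $\delta$ (small) and $A$ (large) may change from line to line, while $\eps>0$ is arbitrarily small and $P$ is large. For a smooth function $w$, let $|w|_A$ be the supremum of its derivatives of order at most $A$. Implied constants may depend on $F,m,\eta,\eps$, and for $m=2$ they are ineffective. In \S\S2--6 we assume $\eta\sigma>s_0$, so that $\kappa>0$.

\section{Weyl differencing}

Let $Z=P^\eta\le P_1\le\dots\le P_m\ll P$. Put $\Pi=P_1\cdots P_m$ and $P_{\B j}=P_{j_1}\cdots P_{j_d}$, so that $\prod_JP_{\B j}=\Pi^{rd/m}$ and $\prod_{i\le j}P_iP_j=\Pi^{m+1}$. Define
\begin{align*}
\F F(X;\ba,\bb)&=\sum_{\B j\in J}\alpha_{\B j}\Phi_{\B j}(X)+\sum_{i\le j}\beta_{ij}\,\B x_i\cdot\B x_j,\\
T(\ba,\bb)&=\Pi^{-s}\sup_\ell\Big|\sum_{|\B x_i|\le P_i}e\big(\F F(X;\ba,\bb)+\ell(X)\big)\Big|,
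\end{align*}
where $\ell$ runs over the real linear forms.

We describe the part of $\F F$ of degree $d$ by a family $\bg\in(\T^k)^J$. If $d\ge3$, put
\[
k=1,\qquad\gamma_{\B j}=\alpha_{\B j},\qquad B_n(\B h_1,\dots,\B h_{d-1})=\partial_{\B h_1}\cdots\partial_{\B h_{d-1}}\partial_nF.
\]
If $d=2$, put $k=2$, $\gamma_{ij}=(\alpha_{ij},\beta'_{ij})$ and $B_n(\B h)=(\partial_{\B h}\partial_nF,h_n)$, where $\beta'_{ii}=2\beta_{ii}$ and $\beta'_{ij}=\beta_{ij}$ for $i<j$. Extend $\bg$ symmetrically to $\{1,\dots,m\}^d$. Let $\psi(\bg)$ be the proportion of the families of integer vectors $|\B h_{a,j}|\le P_j$ $(1\le a<d,\ 1\le j\le m)$ that satisfy
\begin{equation}\label{aux}
\Big\|\sum_{j_1,\dots,j_{d-1}}\gamma_{j_1\dots j_{d-1}l}\cdot B_n(\B h_{1,j_1},\dots,\B h_{d-1,j_{d-1}})\Big\|\le P_l^{-1}\qquad(l\le m,\ n\le s).
\end{equation}
Differencing $d-1$ times in all the variables, as in \cite[Lemmas 2.1 and 2.2]{Bi}, gives
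\begin{equation}\label{weyl}
T(\ba,\bb)^{2^{d-1}}\ll P^\eps\psi(\bg).
\end{equation}
The same bound holds for the sum over any sub-box.

By a \emph{system} we mean $O(1)$ inequalities $\|M_i(\B y_1,\dots,\B y_{d-1})\|\le\tau_i$, where the $M_i$ are real multilinear forms and each $\B y_a$ runs over the integer points of a box centred at $\B0$. Its \emph{density} is the proportion of solutions.

\begin{lem}\label{ops}
Each of the following operations decreases the density by at most a bounded factor.
\begin{enumerate}[(A)]
\item Multiply the $\tau_i$ by positive constants.
\item Substitute $\B y_a=\iota(\B z)$, where $\iota$ is an integral linear map sending the box of $\B z$ into a bounded dilate of the box of $\B y_a$.
\item Suppose that the inequalities and the coordinates of $\B y_a$ are divided into numbered, possibly empty, groups, and that the inequalities of group $l$ involve only the coordinate groups $l,l+1,\dots$. Delete from these inequalities all terms that do not involve group $l$.
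\end{enumerate}
\end{lem}

\begin{proof}
Fix all the variables but $\B y=\B y_a$. Suppose that inhomogeneous inequalities $\|M_i(\B y)+c_i\|\le\tau_i$ have $N$ solutions in a box. Cut the box and the ranges $[-\tau_i,\tau_i]$ into $O(1)$ pieces and take differences. This shows that the homogeneous inequalities have $\gg N$ solutions in the box, even if the $\tau_i$ are divided by a constant.

This proves (A). It also proves (C), on choosing the coordinate groups in decreasing order. For (B), note that the number of values of $\B y-\iota(\B z)$ is at most a constant times the size of the box of $\B y$. Hence for some $\B y_0$ the proportion of $\B z$ for which $\B y_0+\iota(\B z)$ is a solution is $\gg$ the proportion of solutions $\B y$. Now remove $\B y_0$ by the first observation.
\end{proof}

The product $\psi(\bg)\psi(\bg')$ is the density of a system in two independent sets of variables. Identifying them by (B), and then subtracting and using (A), we get
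\begin{equation}\label{sub}
\psi(\bg-\bg')\gg\psi(\bg)\psi(\bg').
\end{equation}

For $\theta\in\T^k$ define $H(\theta;U)=\min_{q\ge1}\max\{q,U\|q\theta\|\}$. The set where $H(\theta;U)\le Q$ has measure $O(Q^{k+1}U^{-k})$, and Dirichlet's theorem gives $H(\theta;U)\ll U^{k/(k+1)}$.

\begin{lem}\label{one}
Let $1\le U_1\le\dots\le U_d$ and $U=U_1\cdots U_d$. The system
\[
\|\theta\cdot B_n(\B h_1,\dots,\B h_{d-1})\|\le U_d^{-1}\quad(n\le s),\qquad|\B h_a|\le U_a,
\]
has density $\ll\min\{H(\theta;U)^{1/(k(d-1))},U_1\}^{-\sigma}$. This remains true for $d=2$ with $k=1$, $B_n(\B h)=h_n$ and $\sigma=s$.
\end{lem}

\begin{proof}
Let $1\le Q\le U_1$, and apply Davenport's shrinking lemma \cite[Lemma~12.6]{Da} to each $\B h_a$ in turn. This is allowed because $U_a\le U_d$. The density is thus $\ll$ that of
\[
\|\theta\cdot B_n\|\le Q^{d-1}/U\quad(n\le s),\qquad|\B h_a|\le Q.
\]
If the $s\times k$ matrix $(B_n)$ has rank $k$ at some solution, then a non-zero minor and Cramer's rule give $H(\theta;U)\ll Q^{k(d-1)}$. Otherwise the solutions lie on a fixed variety of codimension at least $\sigma$. This is \cite[Lemma~3.3]{Bi} for $k=1$, and for $k=2$ the variety is the union of the eigenspaces. The density is then $O(Q^{-\sigma})$. Take $Q$ to be a small constant times the minimum in the statement. If this is less than $1$, the claim is trivial.
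\end{proof}

Let $\psi_{\B j}(\theta)$ be the density in Lemma~\ref{one} with $U_a=P_{j_a}$, and put $\lambda=k(d-1)/\eta$. Dirichlet's bound gives $H(\theta;P_{\B j})^{1/\lambda}\ll Z$, whence
\begin{equation}\label{psij}
\psi_{\B j}(\theta)\ll H(\theta;P_{\B j})^{-\sigma/\lambda}.
\end{equation}
For $\B a=(a_1,\dots,a_{d-1})$ with $m>a_1\ge\dots\ge a_{d-1}\ge0$, define the \emph{diagonal}
\[
J_{\B a}=\{(l-a_1,\dots,l-a_{d-1},l):a_1<l\le m\}.
\]
These $L$ diagonals partition $J$. We order them lexicographically by $\B a$.

\begin{lem}\label{diag}
One has $\psi(\bg)\ll\psi_{\B j}(\gamma_{\B j})$ for each $\B j\in J$. If $\bg$ vanishes on all diagonals higher than $J_{\B a}$, then $\psi(\bg)\ll\prod_{\B j\in J_{\B a}}\psi_{\B j}(\gamma_{\B j})$.
\end{lem}

\begin{proof}
For the first claim, use (B) to put $\B h_{a,j}=\B0$ for $j\ne j_a$, and retain only $l=j_d$.

For the second, let $(j_1,\dots,j_{d-1},l)$ be any tuple, not necessarily sorted. Its sorted version lies on a diagonal whose index is lexicographically at least $(l-j_1,\dots,l-j_{d-1})$. This is clear if $l$ is the largest entry, and otherwise the first coordinate of the index already exceeds $l-j_1$. Hence every non-zero term of \eqref{aux} has $(l-j_1,\dots,l-j_{d-1})\le\B a$ lexicographically.

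Retain the inequalities with $l>a_1$. Those with index $l$ involve only the $\B h_{1,j}$ with $j\ge l-a_1$, so by (C) we may delete all terms with $j_1\ne l-a_1$. The remaining terms have $j_2\ge l-a_2$, and we apply (C) again. After $d-1$ steps only the term with $\B j=(l-a_1,\dots,l-a_{d-1},l)$ survives. Different $l$ now involve disjoint sets of variables, so the density factorises.
\end{proof}

\section{The minor arcs}

For $K\ge1$ let $\F E(K)$ be the set where $T(\ba,\bb)\ge K^{-1}$, and put $Y=(K^{2^{d-1}}P^\eps)^{1/\sigma}$. By \eqref{weyl} we have $\psi(\bg)\ge Y^{-\sigma}$ on $\F E(K)$.

\begin{lem}\label{level}
The set of $\bg$ with $\psi(\bg)\ge Y^{-\sigma}$ has measure $\ll P^\eps Y^{(k+1)\lambda\Lambda}\prod_JP_{\B j}^{-k}$.
\end{lem}

\begin{proof}
Round each $\gamma_{\B j}$ to the grid of spacing $1/\lceil P_{\B j}\rceil$. This changes the left side of \eqref{aux} by $O(P_l^{-1})$. By (A) it therefore suffices to show that $O(P^\eps Y^{(k+1)\lambda\Lambda})$ grid points have $\psi(\bg)\gg Y^{-\sigma}$.

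For each $\B j$, there are $O(Q^{k+1})$ grid values $\theta$ with $H(\theta;P_{\B j})\le Q$. So \eqref{psij} and the first part of Lemma~\ref{diag} give the bound $O(Y^{(k+1)\lambda r})$.

Alternatively, choose the diagonals of $\bg$ one at a time, beginning with the highest. If two of our grid points $\bg,\bg'$ agree above $J_{\B a}$, then \eqref{sub}, \eqref{psij} and Lemma~\ref{diag} yield
\[
\prod_{\B j\in J_{\B a}}H(\gamma_{\B j}-\gamma'_{\B j};P_{\B j})\ll Y^{2\lambda}.
\]
After a dyadic subdivision, this leaves $O(P^\eps Y^{2(k+1)\lambda})$ choices on $J_{\B a}$. Multiplying over the $L$ diagonals completes the proof.
\end{proof}

For $d\ge3$ we still have to control $\bb$. This requires a common denominator for $\ba$; compare \cite[Lemma~5.3]{FRF}.

\begin{lem}\label{denom}
Suppose that $d\ge3$, $Y^{2d}\le Z$ and $\psi(\ba)\ge Y^{-\sigma}$. Then there are integers $q\ll Y^{d-1/2}$ and $a_{\B j}$ with $|\alpha_{\B j}-a_{\B j}/q|\ll Y^{d-1}/P_{\B j}$ for all $\B j$.
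\end{lem}

\begin{proof}
For bounded $\B u_1,\dots,\B u_d\in\Z^m$ put $\alpha(\B u)=\sum\alpha_{j_1\dots j_d}u_{1,j_1}\cdots u_{d,j_d}$. In \eqref{aux} substitute $\B h_{a,j}=u_{a,j}\B h_a$ with $|\B h_a|\le Z$, and combine the inequalities with the coefficients $u_{d,l}$. Lemmas \ref{ops} and \ref{one} give $H(\alpha(\B u);Z^d)\ll Y^{d-1}$. So there is a $\varrho(\B u)\in\Q/\Z$ of denominator $O(Y^{d-1})$ within $O(Y^{d-1}Z^{-d})$ of $\alpha(\B u)$.

Since $Y^{4(d-1)}\le Z^2=o(Z^d)$, this fraction is unique, and every relation $\alpha(\B u)+\alpha(\B u')=\alpha(\B u'')$ is inherited by $\varrho$. Hence $\varrho$ is multilinear on bounded vectors. Write its coefficients as $a_{\B j}/q$ with $q$ minimal. Lemmas \ref{one} and \ref{diag} give $H(\alpha_{\B j};P_{\B j})\ll Y^{d-1}$, and by uniqueness the corresponding fraction is $a_{\B j}/q$. It remains to bound $q$.

Take $u_{a,j}=t^{(j-1)m^{a-1}}$. Then $\varrho(\B u)=g(t)/q$, where $g$ is a polynomial of degree less than $n=m^d$ whose coefficients are the $a_{\B j}$. A common divisor of $q$ and $n$ values of $g$ divides the associated Vandermonde determinant. With $N=(2d-1)n$ it follows, prime by prime, that $\prod_{t=1}^N(q,g(t))\ll q^n$. Each factor is $\gg q/Y^{d-1}$, and so $q\ll Y^{d-1/2}$.
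\end{proof}

\begin{lem}\label{quad}
In the situation of Lemma~\ref{denom}, put $P_i'=P_iY^{3/2-2d}$. If $(\ba,\bb)\in\F E(K)$, then $H(q^2\beta'_{ij};P_i'P_j')\ll Y^{1/2}$ for all $i\le j$.
\end{lem}

\begin{proof}
Divide the range of summation into $O(\prod_i(P_i/P'_i)^s)$ sets of the shape $X=X_0+qX'$, with $X'$ in a box contained in $|\B x_i'|\le P_i'$. On each of them $e(\sum a_{\B j}\Phi_{\B j}/q)$ is constant. Since $qP_i'\ll P_iY^{1-d}$, the function $e(\sum(\alpha_{\B j}-a_{\B j}/q)\Phi_{\B j})$ has bounded derivatives in the variables $\B x'_i/P_i'$. It can therefore be removed by partial summation.

Hence some sum over a sub-box, with phase $q^2\sum\beta_{ij}\B x_i'\cdot\B x_j'$ plus a linear form, is $\gg K^{-1}\prod_i P_i'^s$. Apply \eqref{weyl} and Lemmas \ref{one} and \ref{diag} to this quadratic sum. As $d\ge3$, we obtain
\[
\min\{H(q^2\beta'_{ij};P_i'P_j'),P_1'\}\ll(K^2P^{\eps/2})^{1/s}\le Y^{1/2}.
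\]
Since $P_1'\ge Y^{3/2}$, the lemma follows.
\end{proof}

Let $\F M(Q)$ be the set of $(\ba,\bb)$ that lie within $Q/P_{\B j}$, respectively $Q/(P_iP_j)$, of a rational point with common denominator at most $Q$. Let $\F m(Q)$ be its complement.

\begin{lem}\label{minor}
For $Q\ge1$ one has $\int_{\F m(Q)}T\ll\Pi^{2\kappa-s}P^\eps Q^{-\delta}$.
\end{lem}

\begin{proof}
Let $d\ge3$ and fix $\ba$. We claim that the $\bb$ with $(\ba,\bb)\in\F E(K)$ have measure $\ll\Pi^{-m-1}Y^{2dm(m+1)/\eta}$. If $Y^{2d}>Z$, this is trivial. Otherwise it follows from Lemma~\ref{quad}, because $q$ depends only on $\ba$ and multiplication by a non-zero integer preserves measure on $\T$. Combining this with Lemma~\ref{level}, or using that lemma alone if $d=2$, we find that
\[
\vol\F E(K)\ll P^\eps\Pi^{2\kappa-s}Y^{s_0/(2^{d-1}\eta)}\ll P^\eps\Pi^{2\kappa-s}K^{s_0/(\eta\sigma)}.
\]
Moreover $\F E(K)\subseteq\F M(Y^A)$. For $d=2$ this follows from \eqref{psij} and Lemma~\ref{diag}. For $d\ge3$ it follows from Lemmas \ref{denom} and \ref{quad} if $Y^{2d}\le Z$, and it is trivial otherwise. Thus $T\ll P^\eps Q^{-\delta}$ on $\F m(Q)$. Since $s_0<\eta\sigma$, a dyadic summation over $K$ finishes the proof.
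\end{proof}

\section{The major arcs}

Write $\bt=(\ba,\bb)$ and $\langle\bt,G\rangle=\sum_{i\le j}\beta_{ij}g_{ij}$ for symmetric $G$. For smooth compactly supported $W$ put
\begin{align*}
S_q(\B a)&=q^{-ms}\sum_{X\bmod q}e(\F F(X;\B a/q)),&v_W(\bt)&=\int W(X)e(\F F(X;\bt))\D X,\\
A_q(G)&=\sum_{(\B a,q)=1}S_q(\B a)e(-\langle\B a/q,G\rangle),&\F J(W;G)&=\int v_W(\bt)e(-\langle\bt,G\rangle)\D\bt,
\end{align*}
and $\F S(G)=\sum_qA_q(G)$. Let $N(W;G)$ be the sum of $W(X)$ over the integral solutions of \eqref{sys} with $X^tX=G$.

Let $w$ be smooth and supported in $|X|\le1$. Put $w_{\B P}(X)=w(\B x_1/P_1,\dots,\B x_m/P_m)$ and $T_w(\bt)=\sum_Xw_{\B P}(X)e(\F F(X;\bt))$. Fourier inversion gives $T_w\ll|w|_A\Pi^sT$. On the arc of $\F M(Q)$ around $\B a/q$, splitting into residue classes gives
\begin{equation}\label{approx}
T_w(\bt)=S_q(\B a)v_{w_{\B P}}(\bt-\B a/q)+O(|w|_A\Pi^sQ^2/Z).
\end{equation}
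The arcs are disjoint when $Q$ is a small power of $P$, and $\vol\F M(Q)\ll Q^A\Pi^{2\kappa-s}$.

\begin{lem}\label{tails}
For $Q\ge1$ one has
\[
\sum_{q>Q}\sum_{(\B a,q)=1}|S_q(\B a)|\ll Q^{-\delta}\qquad\text{and}\qquad\int_{|\bt|>Q}|v_w(\bt)|\D\bt\ll|w|_AQ^{-\delta}.
\]
\end{lem}

\begin{proof}
Take all the $P_i$ equal to $P$, a large fixed power of $Q$. Integrate the modulus of \eqref{approx} over $\F M(2Q)\setminus\F M(Q)$ and use Lemma~\ref{minor}. The arcs with $Q<q\le2Q$, for one fixed $w$ with $v_w(\B0)\neq0$, give the first bound on a dyadic range. The arc with $q=1$ gives the second.
\end{proof}

Now take $Q$ to be a small power of $P$. Orthogonality, \eqref{approx} and Lemmas \ref{minor} and \ref{tails} give, uniformly in integral $G$,
\begin{equation}\label{gram}
N(w_{\B P};G)=\F S(G)\F J(w_{\B P};G)+O(|w|_A\Pi^{2\kappa}P^{-\delta}).
\end{equation}
As usual $\F S=\prod_p\F S_p$, where
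\begin{equation}\label{Sp}
\F S_p(G)=\lim_{i\to\infty}p^{-i(ms-r-m(m+1)/2)}\#\{X\bmod p^i:\Phi_{\B j}(X)\equiv0,\ X^tX\equiv G\}.
\end{equation}
By Lemma~\ref{tails} this limit is uniform over the symmetric matrices $G$ with entries in $\Z_p$. Also $\F S_p=1+O(p^{-\delta})$, and $\sum_p\sup|\F S_p-1|$ converges. Clearly $\F S(\gamma^tG\gamma)=\F S(G)$ for $\gamma\in\GL_m(\Z)$.

Since $v_W$ is integrable, the image of $W(X)\D X$ under $X\mapsto((\Phi_{\B j}(X)),X^tX)$ has a continuous density, whose value at $(\B0,G)$ is $\F J(W;G)$. In particular $\F J(W;G)=0$ unless $G$ is positive definite. The functional $W\mapsto\F J(W;I)$ is positive. It is therefore given by a finite measure $\nu$ on the compact set of real solutions $\Xi$ of \eqref{sys} with $\Xi^t\Xi=I$.

For $x\in\GL_m(\R)$ the substitution $X\mapsto Xx$ has Jacobian $|\det x|^s$. It transforms $(\Phi_{\B j})$ and $X^tX$ by linear maps with determinants $(\det x)^{rd/m}$ and $(\det x)^{m+1}$. Hence
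\begin{equation}\label{J}
\F J(W;x^tx)=|\det x|^{2\kappa}\int W(\Xi x)\D\nu(\Xi).
\end{equation}

\begin{thm}\label{gramthm}
Let $\omega$ be smooth and supported in $|X|\le2$, and put $W(X)=\omega(X/P)$. For every positive semidefinite integral $G$ with $\det G=b$ one has
\[
N(W;G)=\F S(G)\F J(W;G)+O\big(|\omega|_AP^{-\delta}(b+P^{2(m-1+\eta)})^\kappa\big).
\]
\end{thm}

\begin{proof}
We may assume that $|G|\ll P^2$. Choose $\eta'<\eta$ with $\eta'\sigma>s_0$; we use \eqref{gram} with $\eta'$ in place of $\eta$. By Minkowski reduction, $G=\gamma^tG_0\gamma$ with $\gamma\in\GL_m(\Z)$, where $G_0$ has diagonal entries $0\le a_1\le\dots\le a_m\ll P^2$ with $\prod a_i\asymp b$. If $b>0$, then also $\B u^tG_0\B u\gg\sum a_iu_i^2$, so that $\gamma_{ij}\ll P/\sqrt{a_i}$.

Substitute $X\gamma$ for $X$, and put $P_i=2\max\{\sqrt{a_i},P^{\eta'}\}$. Fix a smooth $\xi\ge0$ on $\R^s$ that is supported in $|\B x|\le1$ and equals $1$ for $|\B x|\le2/3$.

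Suppose first that $a_1\ge P^{2\eta'}$, and take $w_{\B P}(X)=\omega(X\gamma/P)\prod_i\xi(\B x_i/P_i)$. Then $|w|_A\ll|\omega|_A$ and $\Pi^2\asymp b$. We have $N(w_{\B P};G_0)=N(W;G)$, and by \eqref{J} also $\F J(w_{\B P};G_0)=\F J(W;G)$. So \eqref{gram} gives the result.

Otherwise $b\ll\Pi^2\ll P^{2(m-1+\eta')}$. Then \eqref{J}, and \eqref{gram} with the weight $\prod_i\xi(\B x_i/P_i)$, show that both $\F S(G)\F J(W;G)$ and $N(W;G)$ are $O(|\omega|_A\Pi^{2\kappa})$. This is acceptable because $\eta'<\eta$.
\end{proof}

\section{Gram matrices of given determinant}

Let $b\ge1$ and let $V$ be the variety of symmetric matrices of determinant $b$. The form $\prod_{i\le j}\mathrm dg_{ij}/\mathrm d(\det G)$ defines measures $\mu_\infty$ on $V(\R)$ and $\mu_p$ on $V(\Q_p)$. Write $V^+$ for the positive definite part of $V(\R)$. On $V(\widehat\Z)$ put $\mu_\fin=\prod_p\mu_p$ and $c=\prod_pc_p$; here $c_p=1$ for $p\nmid2b$.

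\begin{lem}\label{local}
One has $\mu_p(V(\Z_p))\ll1$ uniformly in $p$ and $b$. The total mass $\mu_\fin(V(\widehat\Z))$ and the number of $\SL_m(\widehat\Z)$-orbits in $V(\widehat\Z)$ are both $O(b^\eps)$.
\end{lem}

\begin{proof}
Write $\rho_m(b)=\mu_p(V(\Z_p))$, so that $\rho_1=1$. The matrices $G\equiv0\pmod p$ contribute $p^{-m(m-1)/2}\rho_m(b/p^m)$. Any other $G$ has a unimodular principal block of size $1$ or $2$. If the block is not all of $G$, then its Schur complement is uniformly distributed, and induction on $m$ bounds the contribution by $O(1)$. If it is all of $G$, we may suppose that $g_{12}$ is a unit, and we use $\partial\det G/\partial g_{12}=-2g_{12}$. Hence $\rho_m(b)\le O(1)+\frac12\rho_m(b/p^m)$, which proves the first claim.

For $p\nmid2b$ there is a single orbit, of measure $p^{-\dim V}|\SL_m(\mathbb F_p)|/|\SO_G(\mathbb F_p)|$. This is $1+O(p^{-2})$ if $m\ge3$, and $1+(\frac{-b}p)p^{-1}$ if $m=2$. So the product converges and is $O(b^\eps)$. For $p\mid2b$ the Jordan decomposition shows that there are $O((v_p(b)+1)^A)$ orbits.
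\end{proof}

\begin{lem}\label{bases}
A lattice of covolume $1$ in $\R^m$ has $O(R^{m(m-1)})$ bases in the ball of radius $R$.
\end{lem}

\begin{proof}
Let $\Delta_i$ be the covolume of the first $i$ basis vectors $\B y_1,\dots,\B y_i$, with $\Delta_0=1$. Fix $\B y_1,\dots,\B y_{i-1}$, occurring in at least one such basis, and project along their span. Each fibre has $O(R^{i-1}/\Delta_{i-1})$ lattice points in the ball. The image is a lattice of rank $n=m-i+1$ and covolume $1/\Delta_{i-1}$, with minima $\lambda_j\le R$. In it, $\B y_i$ becomes a primitive vector of length $\Delta_i/\Delta_{i-1}$.

There are $O(1+\sum_{j=2}^n\rho^j/(\lambda_1\cdots\lambda_j))$ primitive vectors of length at most $\rho$. So the reciprocals of the lengths up to $R$ have sum $O(R^{n-1}\Delta_{i-1})$. Hence $\sum_{\B y_i}\Delta_i^{-1}\ll R^{m-1}\Delta_{i-1}^{-1}$. Iterate this and use $\Delta_m=1$.
\end{proof}

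For $m\ge3$ let $\C G=\SL_m$ act on $V$ by $G[g]=g^tGg$. For $m=2$ let $\C G=\PGL_2$ act by $G[g]=g^tGg/\det g$. Put $\C K=\C G(\widehat\Z)$, and let $\C O$ be a $\C K$-orbit in $V(\widehat\Z)$.

If $m\ge3$, then $c$ is constant on $\C O$. The classification of rational quadratic forms \cite[Ch.~IV]{Se} and strong approximation for $\SL_m$ show that $\C O$ meets $V^+(\Z)$ if and only if $c=1$ on $\C O$. If $m=2$, then by Witt's theorem $\C G$ is transitive on $V$ over $\Q$ and over each $\Q_p$. Since $\C G(\A_\fin)=\C G(\Q)\C K$, every $\C O$ then meets $V^+(\Z)$. In both cases $\C O\cap V^+(\Z)$ lies in a single $\C G(\Q)$-orbit.

Fix $G_0=b^{1/m}x_0^tx_0\in\C O\cap V^+(\Z)$ with $x_0\in\SL_m(\R)$, and put $g=(x_0^{-1},1)\in\C G(\A)$. The stabiliser $\C H$ of $G_0$ is isomorphic to $\SO(G_0)$, and has Tamagawa number $2$ \cite{We}. For $m=2$ the Tamagawa measure is the conditionally convergent product of the local measures. Put
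\[
\C U=\C H(\R)\times(\C H(\A_\fin)\cap\C K),\qquad M=2/\vol\C U.
\]
We write $\E_{\C G}$ and $\E_{\C H}$ for the averages over $\C G(\Q)\backslash\C G(\A)$ and $\C H(\Q)\backslash\C H(\A)$. For $m\ge3$ put $\Theta=1$. For $m=2$ put $\Theta=1+\chi_E\circ\det$, where $\chi_E$ is the idele class character attached to $E=\Q(\sqrt{-b})$.

\begin{lem}\label{period}
Let $\Psi$ be a smooth function on $\C G(\Q)\backslash\C G(\A)$, invariant under $\SO_m(\R)$ and under the principal congruence subgroup $\C K(q)$. Suppose that it is supported above the unimodular lattices of minimum at least $1/Y$. Then
\[
\E_{\C H}\Psi(hg)-\E_{\C G}(\Theta\Psi)\ll(qY)^A|\Psi|_Ab^\eps M^{-\delta},
\]
where the derivatives are taken along left-invariant vector fields.
\end{lem}

\begin{proof}[Proof for $m\ge3$]
Let $\C H^+$ be the image of the adelic spin group, a normal subgroup of $\C H(\A)$. The measure $\E_{\C H}$ is an average of the invariant probability measures $\mu_h$ on the orbits $\C H(\Q)\C H^+h$. The Lie algebra of $\C H$ is maximal in $\mathfrak{sl}_m$, since its complement is irreducible. So \cite[Theorem~1.5]{EMMV} applies, as in \S3 of that paper. It states that
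\[
\int\Psi(yg)\D\mu_h(y)-\E_{\C G}\Psi\ll\mathrm v^{-\delta}\C S(\Psi),
\]
with constants depending only on $m$. Here $\C S$ is an adelic Sobolev norm, which for our $\Psi$ is $O((qY)^A|\Psi|_A)$. The number $\mathrm v^{-1}$ is the measure of the intersection of $g^{-1}\C H^+g$ with a fixed bounded neighbourhood of the identity, for the Haar measure compatible with $\mu_h$. Thus $\mathrm v^{-1}$ is at most the measure of $\C H^+\cap\C U$.

The index $n$ of $\C H(\Q)\C H^+\C U$ in $\C H(\A)$ is the number of proper spinor genera in the genus of $G_0$. It is $O(b^\eps)$, because all units are local spinor norms when $p\nmid2b$. The $\C U$-average of $\mu_h$ is $n$ times the restriction of $\E_{\C H}$ to a coset of this subgroup. Hence $\mu_h(\C H(\Q)h\,\C U)\le n/M$. Stabilisers of points in $\C U$ are isomorphic to finite subgroups of $\GL_m(\Q)$, and so have bounded order. It follows that $\mathrm v\gg Mb^{-\eps}$.
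\end{proof}

\begin{proof}[Proof for $m=2$]
This is Duke's theorem \cite{Du} with polynomial dependence on the level. We follow the route of Clozel and Ullmo \cite{CU}; see also \cite{ELMV}. Let $-\Delta$ be the discriminant of $E$, and let $\F f$ be the conductor of the order $O$ attached to $G_0$. Then $\Delta\F f^2\mid4b$, and $M\asymp|\mathrm{Pic}\,O|\ll(\Delta\F f^2)^{1/2+\eps}$.

Expand $\Psi$ spectrally. The only characters trivial on $\C H(\A)$ are $1$ and $\chi_E\circ\det$, and they give $\E_{\C G}(\Theta\Psi)$. For the remainder we use orthonormal bases of factorisable vectors fixed by $\C K(q)$ and $\SO_2(\R)$. The spectral counting function grows polynomially in $q$ and the spectral parameter $t$. After applying a power of the Laplacian, it therefore suffices to prove that
\begin{equation}\label{duke}
\E_{\C H}\varphi(hg)\ll(q(1+|t|))^Ab^\eps\Delta^{-\delta}\F f^{-1/4}
\end{equation}
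for each cusp form or unitary Eisenstein series $\varphi$ arising from these bases.

We use three known bounds. The first is the subconvex bound $L(\frac12,\pi)\ll C(\pi)^{1/4-\delta}$ for $\GL_1$ and $\GL_2$, where $C(\pi)$ is the analytic conductor \cite[Theorem~1.1]{MV}. The others are Siegel's bound $L(1,\chi_E)\gg\Delta^{-\eps}$ and the bound $L(1,\mathrm{Ad}\,\pi)\gg C(\pi)^{-\eps}$ of \cite{HL}. Give the local units of $E$ measure $1$ in $\C H(\Q_p)=E_p^\times/\Q_p^\times$, and write $n=v_p(\F f)$.

If $\varphi$ belongs to a cuspidal representation $\pi$, Waldspurger's formula \cite[Proposition~7]{Wa} gives
\[
|\E_{\C H}\varphi(hg)|^2\ll(bq)^\eps\frac{|L(\frac12,\pi)L(\frac12,\pi\otimes\chi_E)|}{\Delta^{1/2}L(1,\chi_E)^2L(1,\mathrm{Ad}\,\pi)}\prod_{p\mid2bq}\int_{\C H(\Q_p)}|\langle h\varphi_p,\varphi_p\rangle|\D h.
\]
Let $o$ be the vertex of the Bruhat--Tits tree fixed by $\C K_p$, and put $q_p=p^{v_p(q)}$. The known bounds towards the Ramanujan conjecture show that the integrand is $O(q_p^Ap^{-\mathrm{dist}(ho,o)/4})$; see \cite[\S9.1]{Ve}.

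There is a path $o_0,\dots,o_n=o$ leading from the subtree of $O_E$-lattices to $o$, and the stabiliser of $o_j$ has measure $O(p^{-j})$. An element that fixes $o_j$ but not $o_{j+1}$ moves $o$ through the distance $2(n-j)$. One that moves $o_0$ through the distance $l\ge1$ moves $o$ through $2n+l$, and for each $l$ such elements have measure $O(1)$. So the integral is $O(q_p^Ap^{-n/2})$, and \eqref{duke} follows.

Now let $\varphi$ be the Eisenstein series induced from $\vartheta|\cdot|^{it}$, where $\vartheta$ has finite order. After a rational conjugation and a translation by $\C H(\A_\fin)$, we may identify $\Z^2$ with $O_E$ so that $(0,1)$ corresponds to $1$, and so that $g_p$ carries $O_p=\Z_p+p^nO_{E,p}$ to $\Z_p^2$. The group $\C H(\Q)$ acts simply transitively on $\mathbb P^1(\Q)$. The period therefore unfolds, as in Hecke's formula, into a product of local integrals of the inducing vector.

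That vector is bounded at $p$ by $q_p^A\,\mathrm{ht}^{1/2}$, where $\mathrm{ht}(y)=|\det y|_p/|(0,1)y|_p^2$. Moreover
\[
\int_{\C H(\Q_p)}\mathrm{ht}(hg_p)^{1/2}\D h\ll p^{n/2}\int_{O_p}|N_{E/\Q}u|_p^{-1/2}\D u\ll(n+1)p^{-n/2}.
\]
The real place contributes $O(\Delta^{1/4})$, the normalisation of $\E_{\C H}$ contributes $O(\Delta^{-1/2+\eps})$, and the primes $p\nmid2bq$ give the usual Euler factors. Altogether,
\[
\E_{\C H}\varphi(hg)\ll q^Ab^\eps\Delta^{-1/4}\F f^{-1/2}\frac{|L(\frac12+it,\vartheta)L(\frac12+it,\vartheta\chi_E)|}{|L(1+2it,\vartheta^2)|}.
\]
Subconvexity and the classical lower bound on the line $\mathrm{Re}\,z=1$ give \eqref{duke}.
\end{proof}

We regard a function $\phi$ on $V^+$ as a function on $\SL_m(\R)$ by writing $\phi(x)=\phi(b^{1/m}x^tx)$. For $m=2$ we extend it by zero to $\PGL_2(\R)$. For a suitable Haar measure, independent of $b$, one has $\int\phi\D\mu_\infty=b^{(m-1)/2}\int\phi(x)\D x$.

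\begin{lem}\label{linnik}
Let $f$ be a function on the symmetric matrices modulo $q$ with $|f|\le1$. Let $\phi$ be smooth and supported in $|x|\le R$. Suppose that its derivatives of order at most $A$ along a fixed basis of right-invariant vector fields are bounded by $1$. Then
\[
\sum_{G\in V^+(\Z)}f(G)\phi(G)=\int_{V^+}\phi\D\mu_\infty\int_{V(\widehat\Z)}(1+c)f\D\mu_\fin+O\big(q^AR^{m(m-1)}b^{(m-1)/2-\delta}\big).
\]
Moreover, $O(P^{m(m-1)}b^\eps)$ matrices $G\in V^+(\Z)$ have $|G|\ll P^2$.
\end{lem}

\begin{proof}
For $\C O$ and $G_0$ as above, define
\[
\Psi(y)=\sum_{\gamma\in\C G(\Q)}\phi(y_\infty^{-1}\gamma)\,f(G_0[y_\fin^{-1}\gamma])\,1_{\C K}(y_\fin^{-1}\gamma).
\]
This function has the invariance required in Lemma~\ref{period}, and Lemma~\ref{bases} gives $|\Psi|_A\ll R^{m(m-1)}$. At $y=hg$ the summand is $(f\phi)(G_0[\gamma])1_{\C K}(h_\fin^{-1}\gamma)$. The $h\in\C H(\A)$ with $h_\fin\in\gamma\C K$ form a coset of $\C U$ if $G_0[\gamma]\in\C O$, and otherwise there are none. Unfolding gives
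\begin{equation}\label{unf1}
\sum_{G\in\C O\cap V^+(\Z)}f(G)\phi(G)=M\,\E_{\C H}\Psi(hg).
\end{equation}
Next we unfold over $\C G(\Q)$ and integrate first along $\C H$. The gauge forms on $\C G$, $\C H$ and $V$ are compatible, so
\begin{equation}\label{unf2}
M\,\E_{\C G}(\Theta\Psi)=\int_{V^+}\phi\D\mu_\infty\int_{\C O}(1+c)f\D\mu_\fin.
\end{equation}
Indeed, for $m\ge3$ the Tamagawa number of $\C G$ is $1$, and $1+c=2$ on $\C O$. For $m=2$ it is $2$. In that case $c_p(G)=(a,-b)_p$ for any non-zero value $a$ of $G$, whence $c(G_0[x])=\chi_E(\det x)$ for $x\in\C K$.

Taking $f=1$ in \eqref{unf2} shows that $M\ll b^{(m-1)/2}\mu_\fin(\C O)\ll b^{(m-1)/2+\eps}$. With \eqref{unf1} and Lemmas \ref{local} and \ref{bases}, this proves the last assertion.

Choose an $\SO_m(\R)\C K$-invariant cutoff $0\le\xi\le1$ with bounded derivatives, supported on lattices of minimum at least $1/Y$, such that $\E_{\C G}(1-\xi)\ll Y^{-1}$. Apply Lemma~\ref{period} to $\xi\Psi$ and to $\xi$. The second application bounds $\E_{\C H}(1-\xi)(hg)$, and hence the contribution of $(1-\xi)\Psi$. So \eqref{unf1} and \eqref{unf2} differ by
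\[
O\big(R^{m(m-1)}\big((qY)^Ab^\eps M^{1-\delta}+MY^{-1}\big)\big).
\]
Take $Y$ to be a small power of $b$ and sum over the $O(b^\eps)$ orbits. On the orbits that miss $V^+(\Z)$ we have $1+c=0$.
\end{proof}

\section{The asymptotic formula}

We now prove Theorem~\ref{main}. The number of singular integral symmetric matrices with $|G|\ll P^2$ is $O(P^{m(m-1)}\log P)$; this is elementary for $m=2$ and due to Eskin and Katznelson \cite{EK} in general. So the case $b=0$ follows from Theorem~\ref{gramthm}.

Let $1\le b\ll P^{2m}$. Put $R=Pb^{-1/(2m)}$ and $\C E=P^{m(m-1)}(b+P^{2(m-1+\eta)})^\kappa$. For $\omega$ and $W$ as in Theorem~\ref{gramthm}, equation \eqref{J} gives $\F J(W;G)=b^\kappa\phi_\omega(G)$ on $V^+$, where
\[
\phi_\omega(x)=\int\omega(\Xi x/R)\D\nu(\Xi).
\]
Each $\Xi$ is an isometry. Hence $\phi_\omega$ is supported in $|x|\ll R$, and its derivatives along right-invariant fields are $O(|\omega|_A)$. By Theorem~\ref{gramthm} and the last part of Lemma~\ref{linnik},
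\[
\sum_{G\in V^+(\Z)}N(W;G)=b^\kappa\sum_{G\in V^+(\Z)}\F S(G)\phi_\omega(G)+O(|\omega|_AP^{-\delta}\C E).
\]
Truncate $\F S$ at a small power of $b$, apply Lemma~\ref{linnik} to each $A_q$, and restore the tail by Lemmas \ref{tails} and \ref{local}. The error is $O(|\omega|_AP^{m(m-1)}b^{\kappa-\delta})$. Thus
\begin{equation}\label{smooth}
\sum_{G\in V^+(\Z)}N(W;G)=b^\kappa\int\phi_\omega\D\mu_\infty\int(1+c)\F S\D\mu_\fin+O(|\omega|_AP^{-\delta}\C E).
\end{equation}

Sum the counts in \eqref{Sp} over the $G$ with $\det G\equiv b\pmod{p^i}$. The convergence is uniform, so
\begin{equation}\label{chip}
\chi_p(b)=\int_{V(\Z_p)}\F S_p\D\mu_p,\qquad\chi_p^*(b)=\int_{V(\Z_p)}c_p\F S_p\D\mu_p.
\end{equation}
Hence the last integral in \eqref{smooth} is $\prod\chi_p(b)+\prod\chi_p^*(b)$. By Lemma~\ref{local} both products converge and are $O(b^\eps)$.

It remains to remove the weight. Integrating over the other columns one at a time, we see that the $x\in\SL_m(\R)$ with $|x|\ll R$ and a given column in a set $\C B$ have measure
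\begin{equation}\label{shell}
\ll R^{(m-1)^2}\int_{\C B}|\B y|^{-1}\D\B y.
\end{equation}
Let $\omega_0$ be the indicator function of $|X|\le1$. Choose smooth $\omega_-\le\omega_0\le\omega_+$, with values in $[0,1]$ and $|\omega_\pm|_A\ll\rho^{-A}$, that agree outside $1-\rho\le|X|\le1+\rho$. Applying \eqref{shell} to the shells $(1-\rho)R\le|\Xi\B y|\le(1+\rho)R$ gives
\[
\int(\phi_{\omega_+}-\phi_{\omega_-})\D\mu_\infty\ll\rho P^{m(m-1)}.
\]
For smooth $\omega$, the continuity of the density in \S4 shows that $b^\kappa\int\phi_\omega\D\mu_\infty$ is $P^{ms-rd-2m}$ times the $\omega$-weighted version of $\chi_\infty(b,P)$. Letting $\rho\to0$, we find that $\chi_\infty(b,P)$ exists and that
\begin{equation}\label{chiinf}
P^{ms-rd-2m}\chi_\infty(b,P)=b^\kappa\int\phi_{\omega_0}\D\mu_\infty.
\end{equation}
Theorem~\ref{main} now follows from \eqref{smooth} with $\omega=\omega_\pm$, on taking $\rho^{-1}$ to be a small power of $P$. \qed

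\medskip
The bound \eqref{size} follows from \eqref{shell} and \eqref{chiinf}. If $\nu\ne0$, then $\phi_{\omega_0}(x)\gg1$ for $|x|\le R/m$. For large $R$ this set has measure $\asymp R^{m(m-1)}$ \cite{DRS}, so \eqref{size} is then sharp.

\section{The second Euler product and the range of the discriminant}

\begin{proof}[Proof of Theorem~\ref{second}]
(i) Let $p\|b$ be odd. Each $G\in V(\Z_p)$ has corank $1$ modulo $p$, and $c_p(G)$ is the Legendre symbol of the determinant of its non-degenerate part. There are $O(p^{m-1})$ possible kernels. The determinant is linear in a diagonal entry, so its Legendre symbol sums to $O(p^{m(m-1)/2-1})$ over the symmetric matrices of size $m-1$. Hence $\int c_p\D\mu_p\ll p^{-1}$, and \eqref{chip} gives $\chi_p^*(b)\ll p^{-\delta}$. The other primes contribute $O(b^\eps)$. For squarefree $b$, \eqref{size} shows that the second product can be absorbed into the error term.

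(ii) Here $\sigma\ge3n$, so Theorem~\ref{main} applies for large $n$. The sum $S_q(\B a)$ is the $n$th power of the corresponding sum $S'_q(\B a)$ for $n=1$. If $|S_q'(\B a)|=1$, then $\F F(X;\B a/q)$ is integer-valued and $S_q'(\B a)=1$. Evaluate $\F F$ at matrices with a single non-zero row, placed first at a coefficient $1$ of $F$ and then at a coefficient $2$. Comparing the two shows that the $\bb$-part of $\B a/q$ is integral. By Lemma~\ref{tails} and dominated convergence, $\F S(G)$ therefore tends to a positive constant as $n\to\infty$, uniformly in $G$.

Let $b=\ell^2$ with $\ell$ prime. By \eqref{chip}, for large $n$ the ratio $\prod\chi_p^*(b)/\prod\chi_p(b)$ is within $\eps/2$ of the mean of $c_2c_\ell$ on $V(\widehat\Z)$.

The matrices of corank $1$ modulo $\ell$ have $c_\ell=1$ and measure $1+O(\ell^{-1})$. Corank $2$ occurs with probability $O(\ell^{-3})$, and then the Schur complement is $\ell$ times a uniformly distributed binary matrix. These matrices therefore have measure $O(\ell^{-1})$, and the mean of $c_\ell$ is $1+O(\ell^{-1})$.

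Since $m$ is odd, each $G\in V(\Z_2)$ is $\SL_m(\Z_2)$-equivalent to a matrix congruent to $I$ modulo $2$. Such a matrix can be diagonalised without changing its diagonal modulo $4$. As $b\equiv1\pmod4$, the set of $i$ with $g_{ii}\equiv3\pmod4$ has even size $2j$, and all sets of even size are equally likely. Since $c_2(G)=(-1)^j$, the mean of $c_2$ is
\[
2^{1-m}\sum_j(-1)^j\binom m{2j}=2^{1-m}\mathrm{Re}\,(1+\sqrt{-1})^m.
\]
The same considerations give $\prod\chi_p(b)\gg1$.

Finally, $F$ is a difference of two copies of one form. By Cauchy's inequality, \eqref{sys} has $\gg P^{ms-rd}$ solutions with $|X|\le P$. If $\nu$ were zero, summing Theorem~\ref{gramthm} over all $G$ would give only $O(P^{ms-rd-\delta})$. So $\nu\ne0$. Since $2\le R\ll1$, equation \eqref{chiinf} gives $\chi_\infty(b,P)\gg1$. The claim now follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
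Write $F=x_1^d-x_2^d+F'$, where $F'$ is a difference of two copies of a form in $s/2-1\ge m-1$ variables. Consider the $(s-2)\times(m-1)$ matrices $X'$ whose two halves both lie in $P\C B$, where $\C B$ is a small box around a fixed matrix of rank $m-1$ with entries less than $1$ in modulus. They all have $D(X')\asymp P^{2(m-1)}$. The identity $F'(X'\B t)=0$ amounts to $(m-1)L/d$ equations of degree $d$. By Cauchy's inequality it holds for $\gg P^{(m-1)(s-2-L)}$ of these matrices.

Put $n=\lfloor P^\eta\rfloor$. Take $\B x_m=(n,n,\B0)$, and $\B x_i=(u_i,u_i,\B x_i')$ with $|u_i|\le P$ for $i<m$. Then $X$ solves \eqref{sys}, and $D(X)=2n^2D(X')$ takes $O(P^{2(m-1)})$ values. So some $b\asymp P^{2(m-1+\eta)}$ has
\[
N_m(P;b)\gg P^{(m-1)(s-3-L)}.
\]
On the other hand, $P^{m(m-1)}b^\kappa\asymp P^{(m-1)(s-1-rd/m)+2\kappa\eta}$. Since $rd/m-L=\binom{m+d-2}{d-2}$, the ratio of the two is $\gg P^{s_1-2\kappa\eta}$. This exponent is positive, because $s_1\ge1$ and $2\kappa<s$.
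\end{proof}

\end{document}
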